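# The integral forms of a quantum group

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quantum duality principle says that a quantized universal enveloping algebra $U$ contains a second integral form $U'$, whose limit is the dual formal Poisson group. We determine all the forms contained in $U$. The closed Hopf $\Bbbk[[h]]$-subalgebras of $U$, saturated or not, correspond bijectively to the sub-bialgebras of one Lie bialgebra over $\Bbbk[[h]]$. Those between $U'$ and $U$ correspond to the coisotropic subalgebras of the semiclassical limit, and they specialise to abelian extensions. We also classify quantum groups up to change of form. Finally, we prove a sharp bound in mixed characteristic: a finite flat Hopf algebra which is commutative modulo an element $p$-adically smaller than $1-\zeta_p$ is commutative.

*Keywords:* quantum groups, topological Hopf algebras, integral forms.

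## Introduction

Let $\Bbbk$ be a field of characteristic zero, $\mathfrak g$ a finite dimensional Lie bialgebra over $\Bbbk$, and $U$ a quantisation of $U(\mathfrak g)$ over $\Bbbk[[h]]$. Multiplying suitable generators of $U$ by $h$ gives a Hopf subalgebra $U'$ which quantises the formal Poisson group of $\mathfrak g^*$. This is the quantum duality principle, stated by Drinfeld [Dr] and proved by Gavarini [Ga]. So the classical limit of a quantum group depends on a choice of integral form. It is natural to ask what all the forms are, and which limits they have.

Our main result answers this for the forms contained in $U$. By the work of Etingof and Kazhdan [EK1], [EK2], $U$ is the quantisation of a Lie bialgebra $\mathfrak a$ over $\Bbbk[[h]]$. We show that the closed Hopf subalgebras of $U$ correspond exactly to the sub-bialgebras of $\mathfrak a$. No saturation, finite generation or PBW property is assumed, and $\mathfrak g$ may be infinite dimensional. The two forms in the duality principle correspond to $\mathfrak a$ and $h\mathfrak a$.

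The equivalence of categories in [EK2] does not apply directly to these subalgebras. Their topology is usually not their own $h$-adic one, and modulo $h$ they are usually neither commutative nor cocommutative. Instead we prove that the Lie operations are limits of expressions in the product and coproduct *which involve no division by $h$*. The successive approximation used for this is modelled on the Hensel argument of Enriquez and Etingof [EE].

There are two main consequences. First, every coisotropic subalgebra $\mathfrak k\subseteq\mathfrak g$ defines a form between $U'$ and $U$, with no obstruction, and there are no others. Its limit is an extension of $U(\mathfrak k)$ by the functions on the formal group of $\mathfrak k^\perp$. Majid and Ruegg [MR] found a structure of this kind on the $\kappa$-Poincaré algebra, which is a contraction of a Drinfeld–Jimbo algebra. Second, after adjoining a root of $h$, every contraction of $\mathfrak g$ is realised by successive changes of form of its Etingof–Kazhdan quantisation. Contractions of particular quantum groups are studied in [BGHOS].

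Three other constructions are related to ours. The biquantisation of Kassel and Turaev [KT] interpolates between $U$ and $U'$ by rescaling all generators uniformly. The duality principle of Ciccoli and Gavarini [CG] also involves coisotropic subgroups, but it starts from a quantisation of the subgroup, which is not needed here. In the commutative case, changes of form are the Néron blow-ups of [WW].

The classification requires characteristic zero, and it does not address Conjecture 1.7 of [Ga]. In residue characteristic $p$ we prove a separate result, which bounds how close a finite quantum group can be to a classical limit.

## § 1 Notation and terminology

**1.1 Topological modules.** Put $O:=\Bbbk[[h]]$ and $K:=\Bbbk((h))$, with valuation $v$. Topologically free $O$-modules carry the $h$-adic topology, and $\widehat\otimes$ is the completed tensor product. If $M$ is a submodule of such a module $X$, then $M^{[r]}$ denotes the closure of the image of $M^{\otimes r}$ in $X^{\widehat\otimes r}$. We set $M^{[0]}:=O$.

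**1.2 Quantum groups.** A *QUEA* is a topologically free Hopf $O$-algebra $U$ with $U/hU\cong U(\mathfrak g)$. The Lie bialgebra $\mathfrak g$, with cobracket $\delta_{\mathfrak g}$ induced by $h^{-1}(\Delta-\Delta^{\rm op})$, is its *semiclassical limit*. The dimension of $\mathfrak g$ is arbitrary unless stated otherwise.

We write $m^{(n)}$ and $\Delta^{(n)}$ for the $n$-fold product and coproduct. As in [Ga],
$$\delta_n:=(\mathrm{id}-\epsilon)^{\otimes n}\circ\Delta^{(n)},\qquad U':=\{u\in U\mid \delta_n(u)\in h^nU^{\widehat\otimes n}\ \ \forall\, n\ge1\}.$$
If $\dim\mathfrak g<\infty$, then $U'/hU'=F[[\mathfrak g^*]]$, the function algebra of the formal group of $\mathfrak g^*$ ([Ga], Theorem 1.6).

**1.3 The Etingof–Kazhdan functor.** Fix a rational associator. Let $(\mathfrak a,\mu,\delta)$ be a topologically free Lie bialgebra over $O$ whose cobracket $\delta$ is divisible by $h$. We use the following facts from [EK2], Theorem 1.2(i), §1.4 and Theorem 2.1.

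*(Q1)* The $h$-adic completion $Q(\mathfrak a)$ of the symmetric algebra $S(\mathfrak a)$ is a QUEA with the usual unit and counit, and with
$$m=\sum_{d\ge0}m_d,\qquad \Delta=\sum_{d\ge0}\Delta_d .$$
On given symmetric powers, $m_d$ and $\Delta_d$ are finite $\mathbb Q$-linear combinations, independent of $\mathfrak a$, of composites of $\mu$, $\delta$ and permutations of tensor factors. Each composite contains $\delta$ exactly $d$ times.

*(Q2)* The maps $m_0$ and $\Delta_0$ are the product and coproduct of $U(\mathfrak a)$, transported by symmetrisation. On $\mathfrak a$ one has $\Delta_1-\Delta_1^{\rm op}=\delta$.

*(Q3)* Every QUEA is isomorphic to some $Q(\mathfrak a)$, and $\mathfrak a$ is unique up to isomorphism.

Thus $\mathfrak g=\mathfrak a/h\mathfrak a$, and $\delta_{\mathfrak g}$ is the reduction of $h^{-1}\delta$. The *Etingof–Kazhdan quantisation* of $\mathfrak g$ is $Q(\mathfrak g[[h]],\mu,h\delta_{\mathfrak g})$.

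**Definition 1.4.** *(a)* A *Hopf subalgebra* of a QUEA $U$ is a closed unital $O$-subalgebra $L$ with $\Delta(L)\subseteq L^{[2]}$. It carries the induced topology. We call it a *form* of $U$ if $U\cap L[h^{-1}]$ is dense in $U$.

*(b)* A *sub-bialgebra* of $\mathfrak a$ is a closed $O$-submodule $\mathfrak l$ with $\mu(\mathfrak l\otimes\mathfrak l)\subseteq\mathfrak l$ and $\delta(\mathfrak l)\subseteq\mathfrak l^{[2]}$.

The quotients $U/L$ and $\mathfrak a/\mathfrak l$ may have torsion. Stability of $L$ under the antipode is automatic (Proposition 3.1). We write $L(\mathfrak l)\subseteq Q(\mathfrak a)$ for the closed $O$-span of $1$ and the symmetric products of elements of $\mathfrak l$.

**1.5 Drinfeld's functor along a subalgebra.** A Lie subalgebra $\mathfrak k\subseteq\mathfrak g$ is *coisotropic* if $\delta_{\mathfrak g}(\mathfrak k)\subseteq\mathfrak k\otimes\mathfrak g+\mathfrak g\otimes\mathfrak k$. Let $V_{\mathfrak k}\subseteq U$ be the preimage of $U(\mathfrak k)\subseteq U/hU$, and define
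$$U^{\mathfrak k}:=\{u\in U\mid \delta_n(u)\in V_{\mathfrak k}^{[n]}\ \ \forall\, n\ge1\}.$$
This involves no associator and no choice of generators. For $\mathfrak k=\mathfrak g$ it gives $U$. For $\mathfrak k=0$ it gives $U'$, because $\delta_n$ takes values in $(\operatorname{Ker}\epsilon)^{\widehat\otimes n}$.

We can now state the results.

**Theorem 1.6** (Classification of Hopf subalgebras). *Let $U=Q(\mathfrak a)$ be a QUEA.*

*(a) The assignments $L\mapsto L\cap\mathfrak a$ and $\mathfrak l\mapsto L(\mathfrak l)$ are mutually inverse, inclusion preserving bijections between the Hopf subalgebras of $U$ and the sub-bialgebras of $\mathfrak a$.*

*(b) Assume $\dim\mathfrak g<\infty$. Then every Hopf subalgebra is a noetherian domain, with a topological basis of ordered monomials in at most $\dim\mathfrak g$ elements. The forms of $U$ correspond to the sub-bialgebras of full rank.*

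**Theorem 1.7** (Partial quantum duality). *Let $U$ be a QUEA with semiclassical limit $\mathfrak g$.*

*(a) The map $\mathfrak k\mapsto U^{\mathfrak k}$ is a bijection from the coisotropic subalgebras of $\mathfrak g$ onto the Hopf subalgebras $L$ with $U'\subseteq L\subseteq U$.*

*(b) Assume $\dim\mathfrak g<\infty$. Then the inclusions $U'\subseteq U^{\mathfrak k}\subseteq U$ induce morphisms of topological Hopf algebras*
$$F[[\mathfrak k^\perp]]\ \hookrightarrow\ U^{\mathfrak k}/hU^{\mathfrak k}\ \twoheadrightarrow\ U(\mathfrak k).$$
*The middle term is topologically free over the first, on lifts of a PBW basis of $U(\mathfrak k)$. The kernel of the second map is the closed ideal generated by the augmentation ideal of $F[[\mathfrak k^\perp]]$.*

For the next statement, put $O_N:=\Bbbk[[h^{1/N}]]$ and let $\overline K$ be an algebraic closure of $K$. Call two QUEAs *isogenous* if, for some $N$, their extensions to $O_N$ are the ends of a finite chain of QUEAs over $O_N$ in which consecutive members have isomorphic forms. A *degeneration* of $\mathfrak g$ is a Lie bialgebra whose structure constants lie in the Zariski closure of the $GL(\mathfrak g)$-orbit of those of $\mathfrak g$.

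**Theorem 1.8** (Isogeny). *Let $\Bbbk$ be algebraically closed, and consider QUEAs with finite dimensional semiclassical limits.*

*(a) $Q(\mathfrak a_1)$ and $Q(\mathfrak a_2)$ are isogenous if and only if $\mathfrak a_1\otimes\overline K\cong\mathfrak a_2\otimes\overline K$ as Lie bialgebras.*

*(b) The semiclassical limits of the QUEAs over $O$ isogenous to the Etingof–Kazhdan quantisation of $\mathfrak g$ are exactly the degenerations of $\mathfrak g$.*

**Theorem 1.9** (Finite quantum groups). *Let $R$ be a discrete valuation ring of mixed characteristic $(0,p)$, with valuation $v$. Let $H$ be a Hopf $R$-algebra, free of finite rank, and let $a\in R$ satisfy $v(a)>v(p)/(p-1)$. If $H/aH$ is commutative, resp. cocommutative, then so is $H$. The bound is sharp for every $p$.*

## § 2 Hopf words and Lie operations

In this section we recover the Lie structure of $Q(\mathfrak a)$ from its Hopf structure without dividing by $h$.

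**2.1 Operations.** An *operation* $f$ is a family of $O$-linear maps $Q(\mathfrak a)^{\widehat\otimes r}\to Q(\mathfrak a)^{\widehat\otimes s}$, one for each $\mathfrak a$ as in §1.3, with $r,s$ fixed. Such maps are automatically continuous. A *Hopf word* is an operation obtained from the identity, $m$, $\Delta$, the unit, the counit and the flip by finitely many tensor products, compositions and $\mathbb Q$-linear combinations.

For $N,e\ge0$, let $\mathcal W_N^e$ be the class of operations $f$ with the following two properties.

*(i)* All values of $f$ are divisible by $h^e$.

*(ii)* For every finite list of elements $u_i\in Q(\mathfrak a_i)^{\widehat\otimes r}$ there is one Hopf word $w$ with $w(u_i)\equiv f(u_i) \pmod{h^{N+e}}$ for all $i$.

**Lemma 2.2.** *(a) $\mathcal W_N^e$ is stable under $\mathbb Q$-linear combinations, pointwise limits, and tensoring with identities.*

*(b) If $g\in\mathcal W_N^e$ and $f\in\mathcal W_N^{e'}$ are composable, then $g\circ f\in\mathcal W_N^{e+e'}$.*

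*(c) If $d>e$, then $\mathcal W_N^d\subseteq\mathcal W_{N+1}^e$.*

*Proof.* Part (c) and the first two claims of (a) follow from the definition. For the last claim of (a), an element of a completed tensor product is a finite sum of elementary tensors modulo $h^{N+e}$. Apply (ii) to the relevant factors of these tensors.

For (b), write $f(u_i)=h^{e'}x_i$. Choose a Hopf word $w$ with $w(u_i)=h^{e'}x_i'$ and $x_i'\equiv x_i\pmod{h^N}$. Then choose a Hopf word $w'$ with $w'(x_i')\equiv g(x_i')\pmod{h^{N+e}}$. By (i) we have $g(x_i')\equiv g(x_i)\pmod{h^{N+e}}$. Therefore
$$w'w(u_i)=h^{e'}w'(x_i')\equiv h^{e'}g(x_i)=gf(u_i)\pmod{h^{N+e+e'}} .$$
Property (i) for $g\circ f$ is clear. $\square$

**2.3 The Lie operations.** Let $P$ be the projection of $Q(\mathfrak a)$ onto $\mathfrak a$ along the other symmetric powers. We introduce four kinds of operations:

- $\pi_n:Q(\mathfrak a)\to Q(\mathfrak a)^{\widehat\otimes n}$ is the projection onto the $n$-th symmetric power, followed by $x^n\mapsto x^{\otimes n}$;
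- $\sigma_n:Q(\mathfrak a)^{\widehat\otimes n}\to Q(\mathfrak a)$ sends $u_1\otimes\cdots\otimes u_n$ to the symmetric product of the $P(u_i)$;
- $\tilde\mu:=\mu\circ(P\otimes P)$;
- $\tilde\delta:=\delta\circ P$.

Thus $\pi_1=P$, and $\mathrm{id}=\sum_n\sigma_n\pi_n$ pointwise. By (Q1), $m_d$ and $\Delta_d$ are pointwise convergent sums of rational multiples of composites of these operations, tensored with identities, and permutations. Each composite contains $\tilde\delta$ exactly $d$ times.

Conversely, by (Q2),
$$P=\sum_{n\ge1}\frac{(-1)^{n-1}}{n}\,m_0^{(n)}(\mathrm{id}-\epsilon)^{\otimes n}\Delta_0^{(n)},\tag{2.1}$$
$$\pi_n=\tfrac1{n!}P^{\otimes n}\Delta_0^{(n)},\qquad \sigma_n=m_0^{(n)}\,\mathrm{Sym}_n\,P^{\otimes n},\qquad \tilde\mu=(m_0-m_0^{\rm op})(P\otimes P),\tag{2.2}$$
where $\mathrm{Sym}_n$ is the symmetriser. Formula (2.1) is the classical Eulerian idempotent. To check it, apply its right-hand side to $e^{tx}$ with $x\in\mathfrak a$. The result is $\log e^{tx}=tx$, and the powers $x^n$ span $S(\mathfrak a)$.

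The next result is the key step.

**Proposition 2.4.** *For all $N$ and $n$, the operations $\pi_n,\sigma_n,\tilde\mu$ belong to $\mathcal W_N^0$, and $\tilde\delta$ belongs to $\mathcal W_N^1$.*

*Proof.* We use induction on $N$. For $N=0$ the zero word works, since $\delta$ is divisible by $h$.

Assume the claim for $N$. By §2.3 and Lemma 2.2, $m_d$ and $\Delta_d$ belong to $\mathcal W_N^d$. Hence they lie in $\mathcal W_{N+1}^0$ for $d\ge1$, and in $\mathcal W_{N+1}^1$ for $d\ge2$. Since $m$ and $\Delta$ are Hopf words,
$$m_0=m-\sum_{d\ge1}m_d\qquad\text{and}\qquad\Delta_0=\Delta-\sum_{d\ge1}\Delta_d$$
belong to $\mathcal W_{N+1}^0$. By (2.1) and (2.2), so do $P$, $\pi_n$, $\sigma_n$ and $\tilde\mu$.

As $\Delta_0$ is cocommutative, (Q2) gives
$$\tilde\delta=(\Delta-\Delta^{\rm op})P-\sum_{d\ge2}(\Delta_d-\Delta_d^{\rm op})P .$$
The Hopf word $\Delta-\Delta^{\rm op}$ is divisible by $h$, so it lies in $\mathcal W^1_{N+1}$. By Lemma 2.2(b), every term on the right lies in $\mathcal W_{N+1}^1$. Hence so does $\tilde\delta$. $\square$

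**Corollary 2.5.** *Let $L$ be a Hopf subalgebra of $Q(\mathfrak a)$. Each of $\pi_n,\sigma_n,\tilde\mu,\tilde\delta$ maps $L^{[r]}$ into $L^{[s]}$, where $r$ and $s$ are its numbers of inputs and outputs.*

*Proof.* Hopf words have this property, by continuity. Now apply Proposition 2.4 and use that $L^{[s]}$ is closed. $\square$

## § 3 The forms of a quantum group

Throughout this section $U=Q(\mathfrak a)$.

**Proposition 3.1.** *If $\mathfrak l$ is a sub-bialgebra of $\mathfrak a$, then $L(\mathfrak l)$ is a Hopf subalgebra and $L(\mathfrak l)\cap\mathfrak a=\mathfrak l$. Every Hopf subalgebra arises in this way and is stable under the antipode.*

*Proof.* We have $\pi_n(L(\mathfrak l))\subseteq\mathfrak l^{[n]}$ and $\sigma_n(\mathfrak l^{[n]})\subseteq L(\mathfrak l)$. Composites of $\mu$, $\delta$ and permutations preserve the family of modules $\mathfrak l^{[n]}$. So each $m_d$ and $\Delta_d$ preserves the family $L(\mathfrak l)^{[r]}$. These modules are closed, so $m$ and $\Delta$ preserve them too. Also $L(\mathfrak l)\cap\mathfrak a=P(L(\mathfrak l))=\mathfrak l$.

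Conversely, let $L$ be a Hopf subalgebra and put $\mathfrak l:=L\cap\mathfrak a$, a closed submodule. By Corollary 2.5, $P(L)=\mathfrak l$. Applying $P^{\otimes n}$ gives
$$L^{[n]}\cap\mathfrak a^{\widehat\otimes n}=\mathfrak l^{[n]} .$$
Corollary 2.5 for $\tilde\mu$ and $\tilde\delta$ now shows that $\mathfrak l$ is a sub-bialgebra. For $\sigma_n$ it gives $L(\mathfrak l)\subseteq L$. For $\pi_n$ it gives $\pi_n(u)\in\mathfrak l^{[n]}$ whenever $u\in L$. Hence $u=\sum_n\sigma_n\pi_n(u)\in L(\mathfrak l)$.

Finally, $h\mathfrak a$ is a sub-bialgebra, because $\delta$ is divisible by $h$. The Hopf subalgebra $L(h\mathfrak a)$ lies in $O+hU$ and contains $h^jS^j(\mathfrak a)$. Therefore $\delta_n(S^j(\mathfrak a))\subseteq h^{n-j}U^{\widehat\otimes n}$ for $n\geq j$. So the series $\epsilon+\sum_{n\ge1}(-1)^nm^{(n)}\delta_n$ converges pointwise. Its sum is the convolution inverse of the identity, that is, the antipode. Its terms are Hopf words, so it preserves every $L$. $\square$

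**Proposition 3.2.** *Assume $\dim\mathfrak g<\infty$, and let $\mathfrak l$ be a sub-bialgebra. Choose a basis $x_1,\dots,x_n$ of $\mathfrak a$ such that $y_i=h^{\nu_i}x_i$, for $1\le i\le r$, is a basis of $\mathfrak l$. Then $L(\mathfrak l)$ is a noetherian domain. For any ordering of the $y_i$, its elements are uniquely the series*
$$\sum_{e\in\mathbb N^r}c_e\,y^e,\qquad c_e\in O,\qquad v(c_e)+\nu\cdot e\longrightarrow\infty,\tag{3.1}$$
*where $y^e$ is the ordered product in $U$.*

*Proof.* If $y^e$ denotes the *symmetric* product, then (3.1) describes $L:=L(\mathfrak l)$ by definition. Give the symmetric monomial $c\,y^e$ the weight $2v(c)+\nu\cdot e$. Let $F^tL$ consist of the series all of whose terms have weight at least $t$. Then
$$L\cap h^tU\subseteq F^tL\subseteq h^{\lceil t/2\rceil}U .$$
So this filtration is complete and defines the topology of $L$.

Write $[y_i,y_j]=\sum c_{ij}^l\,y_l$ and $\delta(y_l)=\sum d_l^{ij}\,y_i\otimes y_j$. These constants lie in $O$. Since $\mu$ preserves $\mathfrak a$ and $\delta$ is divisible by $h$, we also have
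$$v(c_{ij}^l)+\nu_l\ge\nu_i+\nu_j,\qquad v(d_l^{ij})+\nu_i+\nu_j\ge\nu_l+1 .$$
Hence $\mu$ does not lower the weight, while $\delta$ raises it by at least $1$.

By (Q1), $F$ is therefore an algebra filtration, and the terms $m_d$ with $d\ge1$ vanish in $\operatorname{gr}L$. By (Q2), $\operatorname{gr}L$ is the enveloping algebra over $\Bbbk[h]$ of $\operatorname{gr}\mathfrak l$, a Lie algebra which is free of rank $r$ as a module. This is a noetherian domain, with the ordered monomials as a basis. Both assertions lift to $L$ by completeness. $\square$

**Proposition 3.3.** *Let $\mathfrak k\subseteq\mathfrak g$ be a subspace and $\mathfrak l\subseteq\mathfrak a$ its preimage. Then $\mathfrak l$ is a sub-bialgebra if and only if $\mathfrak k$ is a coisotropic subalgebra. In that case $L(\mathfrak l)=U^{\mathfrak k}$. In particular $U'=L(h\mathfrak a)$.*

*Proof.* Choose a complement $\mathfrak m$ of $\mathfrak k$, and identify $\mathfrak a$ with $(\mathfrak k\oplus\mathfrak m)[[h]]$ as a module. Then $\mathfrak l=\mathfrak k[[h]]\oplus h\mathfrak m[[h]]$, and
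$$\mathfrak l^{[2]}=(\mathfrak k\otimes\mathfrak k)[[h]]\ \oplus\ h(\mathfrak k\otimes\mathfrak m\oplus\mathfrak m\otimes\mathfrak k)[[h]]\ \oplus\ h^2(\mathfrak m\otimes\mathfrak m)[[h]] .$$
The module $\mathfrak l$ is closed under $\mu$ exactly when $\mathfrak k$ is a subalgebra. Since $\delta\equiv h\delta_{\mathfrak g}\pmod{h^2}$, we have $\delta(\mathfrak l)\subseteq\mathfrak l^{[2]}$ exactly when $\delta_{\mathfrak g}(\mathfrak k)$ has no component in $\mathfrak m\otimes\mathfrak m$. This proves the first claim.

Now let $\mathfrak k$ be coisotropic. The Hopf subalgebra $L(\mathfrak l)$ lies in $V_{\mathfrak k}$, so $L(\mathfrak l)\subseteq U^{\mathfrak k}$.

For the converse, write $U=(S(\mathfrak k)\otimes S(\mathfrak m))[[h]]$. Let $q$ be the projection onto the part of positive degree in $\mathfrak m$. Then $q(V_{\mathfrak k})\subseteq hU$ and $q(1)=0$. Suppose $u=h^Nx\in U^{\mathfrak k}$, and let $\bar x\in S(\mathfrak g)$ be the reduction of $x$. The element $q^{\otimes(N+1)}\delta_{N+1}(u)$ is divisible by $h^{N+1}$, so
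$$q^{\otimes(N+1)}\Delta_0^{(N+1)}(\bar x)=0 .$$

Compose this map with the commutative product of $S(\mathfrak g)$. The composite multiplies each monomial by the number of ways to distribute its factors among $N+1$ places, with a factor from $\mathfrak m$ in every place. This number is positive when the degree in $\mathfrak m$ exceeds $N$. Hence $\bar x$ has degree at most $N$ in $\mathfrak m$.

It follows that $h^N\bar x\in L(\mathfrak l)$, and $u-h^N\bar x\in U^{\mathfrak k}\cap h^{N+1}U$. Iterating from $N=0$, we write any element of $U^{\mathfrak k}$ as a convergent series of elements of $L(\mathfrak l)$. $\square$

**Proposition 3.4.** *Theorem 1.7(b) holds.*

*Proof.* Choose a basis $x_1,\dots,x_n$ of $\mathfrak a$ whose first $s$ elements lift a basis of $\mathfrak k$, and put $z_i:=hx_i$. By Propositions 3.2 and 3.3, $U'/hU'=\Bbbk[[z_1,\dots,z_n]]$. Under the identification with $F[[\mathfrak g^*]]$, the differential of $z_i$ at the identity is the class of $x_i$ in $\mathfrak g$ (cf. [Ga], §§3.5–3.6).

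By the same propositions, the elements of $B:=U^{\mathfrak k}/hU^{\mathfrak k}$ are uniquely the formal sums
$$\sum_{e\in\mathbb N^{n-s}}z_{s+1}^{e_{s+1}}\cdots z_n^{e_n}\,b_e,\tag{3.2}$$
where each $b_e$ is a finite linear combination of ordered monomials in $x_1,\dots,x_s$.

The Hopf morphism $U'/hU'\to B$ kills $z_1,\dots,z_s$. By (3.2) it is injective on $\Bbbk[[z_{s+1},\dots,z_n]]$, and likewise on the completed tensor square. So its kernel is $(z_1,\dots,z_s)$, and this is a Hopf ideal. It defines a formal subgroup with tangent space $\mathfrak k^\perp$. The image is therefore $F[[\mathfrak k^\perp]]$.

The morphism $B\to U/hU$ sends (3.2) to $b_0\in U(\mathfrak k)$. So its image is $U(\mathfrak k)$, and its kernel consists of the sums with $b_0=0$. The remaining assertions now follow from (3.2). $\square$

**Proposition 3.5.** *Theorem 1.8 holds.*

*Proof.* By (Q1), $Q$ commutes with extension of scalars to $O_N$. All preceding results apply over $O_N$, with $h^{1/N}$ in place of $h$.

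*(a)* Let $f:L_1\to L_2$ be an isomorphism of topological Hopf algebras between two forms. By (3.1), $L_i^{[r]}$ is the completion of $L_i^{\otimes r}$ for the tensor product topology. So $f^{\otimes r}$ extends to these completions, and $f$ commutes with Hopf words.

Apply Proposition 2.4 to an input and to its image under $f$ at the same time, and pass to the limit. We find that $f$ commutes with $P$, $\tilde\mu$ and $\tilde\delta$. Thus $f$ restricts to an isomorphism between the corresponding sub-bialgebras. These have full rank (see the proof of Theorem 1.6 below). Hence isogenous QUEAs have isomorphic Lie bialgebras over $\overline K$.

Conversely, an isomorphism over $\overline K$ is defined over some $\Bbbk((h^{1/N}))$. After extending scalars, regard $\mathfrak a_1$ and $\mathfrak a_2$ as lattices in one Lie bialgebra. By the elementary divisor theorem,
$$\mathfrak a_1=\bigoplus_iO_Nx_i,\qquad\mathfrak a_2=\bigoplus_iO_Nh^{\nu_i}x_i,\qquad\nu_i\in\mathbb Q .$$
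Choose an integer $M>2\max_i|\nu_i|$. Enlarge $N$ so that $h^{1/2}$ and all $h^{\nu_i/M}$ lie in $\Bbbk((h^{1/N}))$, and put
$$\mathfrak b_j:=\bigoplus_iO_Nh^{j\nu_i/M}x_i\qquad(0\le j\le M).$$
The valuations of the structure constants in these bases are affine functions of $j$. At $j=0$ and $j=M$ they are $\ge0$ for $\mu$ and $\ge1$ for $\delta$. So the same holds for every $j$, and each $Q(\mathfrak b_j)$ is defined.

For $j<M$, the lattice $\mathfrak l_j:=h^{1/2}\mathfrak b_j$ is a sub-bialgebra of both $\mathfrak b_j$ and $\mathfrak b_{j+1}$. In both cases all the exponents occurring in Proposition 3.2 are strictly positive. So in both QUEAs the form $L(\mathfrak l_j)$ is $\prod_nS^n(\mathfrak l_j)$, with the product topology. In both its operations are given by (Q1). This is the required chain.

*(b)* Suppose $Q(\mathfrak a_2)$ is isogenous to the Etingof–Kazhdan quantisation of $\mathfrak g$. By (a), the structure constants of $(\mu_2,h^{-1}\delta_2)$ lie in the $GL_n(\overline K)$-orbit of those of $\mathfrak g$. Every polynomial over $\Bbbk$ vanishing on the orbit of $\mathfrak g$ therefore vanishes on their reduction modulo $h$.

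Conversely, let $\mathfrak g_0$ be a degeneration of $\mathfrak g$. By curve selection there is $\gamma\in GL_n(K)$ such that $(\mu_2,\delta'):=\gamma\cdot(\mu,\delta_{\mathfrak g})$ has coefficients in $O$ and reduces to $\mathfrak g_0$. Apply (a) to $\mathfrak a_2:=(O^n,\mu_2,h\delta')$. $\square$

We now collect the results.

*Proof of Theorems 1.6, 1.7 and 1.8.* Theorem 1.6(a) is Proposition 3.1, and the first part of 1.6(b) is Proposition 3.2. For its last part, let $\mathfrak l^{\rm sat}:=\mathfrak a\cap\mathfrak l[h^{-1}]$. The description by symmetric monomials shows that the closure of $U\cap L(\mathfrak l)[h^{-1}]$ is $L(\mathfrak l^{\rm sat})$. This equals $U$ exactly when $\mathfrak l$ has full rank.

Theorem 1.7(a) follows from Propositions 3.1 and 3.3. The remaining statements are Propositions 3.4 and 3.5. $\square$

The classification also tells us how far one can go below $U'$.

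**Corollary 3.6.** *Assume $\dim\mathfrak g<\infty$. Then $U$ has a form contained in $O+h^NU$ for every $N$ if and only if the Lie algebra $\mathfrak a^*\otimes K$ is nilpotent.*

*Proof.* Such a form corresponds to a sub-bialgebra $\mathfrak l\subseteq h^N\mathfrak a$ of full rank. Dually, it corresponds to a lattice $\mathfrak l^*\supseteq h^{-N}\mathfrak a^*$ stable under the bracket and cobracket of $\mathfrak a^*\otimes K$.

Suppose these lattices exist for all $N$, and let $\xi\in\mathfrak a^*$. Each $h^{-N}\operatorname{ad}\xi$ preserves a lattice, so its characteristic polynomial has coefficients in $O$. Hence $\operatorname{ad}\xi$ is nilpotent, and Engel's theorem applies.

Conversely, suppose $\mathfrak a^*\otimes K$ is nilpotent. Then the Lie $O$-subalgebra $\mathfrak l^*$ generated by $h^{-N}\mathfrak a^*$ is a lattice. The cobracket maps its generators into $\mathfrak l^*\otimes\mathfrak l^*$. By the cocycle identity it maps all of $\mathfrak l^*$ there. $\square$

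**3.7 Examples.** Let $\mathfrak g$ be split semisimple, with Cartan subalgebra $\mathfrak h$, root system $\Phi$ and the standard cobracket. Let $U$ be its Etingof–Kazhdan quantisation. For $c\in\mathbb N$ and $f:\Phi\to\mathbb N$, consider
$$\mathfrak l=h^c\,\mathfrak h[[h]]\ \oplus\ \bigoplus_{\alpha\in\Phi}h^{f(\alpha)}\mathfrak g_\alpha[[h]] .$$
The cobracket of a root vector $e_\gamma$ has a nonzero component in $\mathfrak h\wedge\mathfrak g_\gamma$. It has a nonzero component in $\mathfrak g_\alpha\wedge\mathfrak g_\beta$ whenever $\gamma=\alpha+\beta$ with $\alpha,\beta$ of the same sign, and it has no others. So $L(\mathfrak l)$ is a form exactly when

- $c\le1$, and $f(\alpha)+f(-\alpha)\ge c$ for all $\alpha$;
- $f(\alpha+\beta)\le f(\alpha)+f(\beta)$ whenever $\alpha+\beta\in\Phi$;
- $f(\alpha)+f(\beta)\le f(\alpha+\beta)+1$ if, in addition, $\alpha$ and $\beta$ have the same sign.

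The inequalities imposed by the bracket are the concavity conditions familiar from Bruhat–Tits theory. Quantisation adds $c\le 1$ and the reverse inequalities in the last line. The constant choices $0$ and $1$ give $U$ and $U'$.

Not every form is of this shape. In $\mathfrak{sl}_2$ the line $\Bbbk(e-f)$ is coisotropic. By Theorem 1.7 it gives a form whose limit is an extension of $\Bbbk[x]$ by the functions on a non-abelian two-dimensional formal group.

## § 4 Finite quantum groups

In mixed characteristic, roots of unity limit how commutative a form can be. We use the following version of the classical lemma of Minkowski and Serre. The notation is that of Theorem 1.9.

**Lemma 4.1.** *A matrix $\gamma\in1+aM_n(R)$ of finite order is the identity.*

*Proof.* Extend $v$ to an algebraic closure of the fraction field. Every eigenvalue $\zeta$ of $\gamma$ satisfies $v(\zeta-1)\ge v(a)$. A root of unity $\zeta\ne1$ satisfies $v(\zeta-1)\le v(p)/(p-1)$. So all eigenvalues equal $1$, and $\gamma$ is diagonalisable. $\square$

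*Proof of Theorem 1.9.* By duality we may assume that $H/aH$ is commutative. We use three facts about a finite dimensional Hopf algebra in characteristic zero.

- Its antipode has finite order [Ra].
- If $S^2=\mathrm{id}$, then it is semisimple and cosemisimple [LR].
- In that case the identity map has finite order under convolution [EG].

Since $H/aH$ is commutative, $S^2\equiv\mathrm{id}\pmod a$. The first fact and Lemma 4.1 give $S^2=\mathrm{id}$.

Identify the convolution algebra $\operatorname{End}_R(H)$ with $H\otimes H^*$. The identity map becomes $W=\sum_ie_i\otimes e^i$, for dual bases $e_i$ and $e^i$. By the other two facts, $W$ has finite order.

Let $\rho:H\to\operatorname{End}_R(H)$ be the adjoint representation, $\rho(x)y=\sum x_{(1)}\,y\,S(x_{(2)})$. It is an algebra morphism when $\operatorname{End}_R(H)$ carries the composition product. Commutativity modulo $a$ gives $\rho(x)\equiv\epsilon(x)\,\mathrm{id}\pmod a$. Hence $(\rho\otimes\mathrm{id})(W)$ has finite order and is congruent to $1$ modulo $a$.

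Applying Lemma 4.1 in the regular representation of $\operatorname{End}_R(H)\otimes H^*$, we get $(\rho\otimes\mathrm{id})(W)=1$. So $\rho(x)=\epsilon(x)\,\mathrm{id}$ for all $x$, and
$$xy=\sum\big(\rho(x_{(1)})y\big)\,x_{(2)}=yx .$$

For sharpness, take the Taft algebra over $\mathbb Z_p[\zeta_p]$. It is generated by a group-like element $g$ and an element $x$, with
$$g^p=1,\qquad x^p=0,\qquad gx=\zeta_p\,xg,\qquad\Delta(x)=x\otimes1+g\otimes x .$$
It is free of rank $p^2$ and not commutative. It is commutative modulo $1-\zeta_p$, which has valuation $v(p)/(p-1)$. $\square$

**Corollary 4.2.** *Suppose $R$ has absolute ramification index less than $p-1$. Then every finite free Hopf $R$-algebra lifting the function algebra of a finite group scheme is itself the function algebra of a finite group scheme.*

*Proof.* Apply Theorem 1.9 with $a$ a uniformiser. $\square$

## References

[BGHOS] A. Ballesteros, N. A. Gromov, F. J. Herranz, M. A. del Olmo, M. Santander, *Lie bialgebra contractions and quantum deformations of quasi-orthogonal algebras*, J. Math. Phys. **36** (1995), 5916–5937.

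[CG] N. Ciccoli, F. Gavarini, *A quantum duality principle for coisotropic subgroups and Poisson quotients*, Adv. Math. **199** (2006), 104–135.

[Dr] V. G. Drinfeld, *Quantum groups*, Proc. Intern. Congress of Math. (Berkeley, 1986), 1987, 798–820.

[EE] B. Enriquez, P. Etingof, *On the invertibility of quantization functors*, J. Algebra **289** (2005), 321–345.

[EG] P. Etingof, S. Gelaki, *On the exponent of finite-dimensional Hopf algebras*, Math. Res. Lett. **6** (1999), 131–140.

[EK1] P. Etingof, D. Kazhdan, *Quantization of Lie bialgebras, I*, Selecta Math. (N.S.) **2** (1996), 1–41.

[EK2] P. Etingof, D. Kazhdan, *Quantization of Lie bialgebras, II*, Selecta Math. (N.S.) **4** (1998), 213–231; arXiv:q-alg/9701038.

[Ga] F. Gavarini, *The quantum duality principle*, Ann. Inst. Fourier **52** (2002), 809–834.

[KT] C. Kassel, V. Turaev, *Biquantization of Lie bialgebras*, Pacific J. Math. **195** (2000), 297–369.

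[LR] R. G. Larson, D. E. Radford, *Finite dimensional cosemisimple Hopf algebras in characteristic 0 are semisimple*, J. Algebra **117** (1988), 267–289.

[MR] S. Majid, H. Ruegg, *Bicrossproduct structure of $\kappa$-Poincaré group and non-commutative geometry*, Phys. Lett. B **334** (1994), 348–354.

[Ra] D. E. Radford, *The order of the antipode of a finite dimensional Hopf algebra is finite*, Amer. J. Math. **98** (1976), 333–355.

[WW] W. C. Waterhouse, B. Weisfeiler, *One-dimensional affine group schemes*, J. Algebra **66** (1980), 550–568.
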